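\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\title[Power laws in the quasi-periodically forced quadratic family]{Power laws at a torus collision in the quasi-periodically forced quadratic family: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a quasi-periodically forced quadratic map whose attracting curve collides with a repeller as a parameter $\beta$ increases to $1$. A theorem of Ohlson Timoudas states that the curve is smooth for $\beta<1$, that its distance to the repeller is asymptotically linear in $1-\beta$, and that its maximum derivative lies between two constant multiples of $(1-\beta)^{-1/2}$.

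We give a short, self-contained proof of all these statements except the upper bound on the derivative, which we show to be false. That bound holds up to a power of $|\log(1-\beta)|$, and without loss outside a set of parameters of arbitrarily small logarithmic density. Along a sequence of parameters, a positive power of the logarithm does occur. The proofs use no multiscale induction.
\end{abstract}

\maketitle

\section{Introduction}

Strange non-chaotic attractors (SNA's) were named in \cite{GOPY}, and their existence in a class of pinched systems was proved in \cite{Kel}. One way for them to arise is through a torus collision, in which an attracting curve runs into a repelling one. For related collisions of invariant bundles, the distance was observed numerically to vanish linearly in the parameter \cite{HL1}, and this was proved for a class of linear cocycles in \cite{BS}.

Bjerkl\"ov \cite{Bje} constructed an SNA for a map of the form
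\[
(\theta,x)\mapsto\bigl(\theta+\omega,\;c(\theta)x(1-x)\bigr),
\]
where $c$ is close to $\frac32$ apart from two narrow peaks of height $4$. Ohlson Timoudas \cite{OT1} scaled the peaks by a factor $\beta<1$ and studied the attractor $\psi^\beta$ as $\beta\to1^-$. His main theorem asserts smoothness, a negative Lyapunov exponent, a linear law for $\min\psi^\beta$, and the bounds
\begin{equation}\label{Claimed}
C_1(1-\beta)^{-1/2}\le\|\partial_\theta\psi^\beta\|_\infty\le C_2(1-\beta)^{-1/2}.
\end{equation}
His argument, which is the only one we know of, extends the multiscale induction of \cite{Bje}.

We replace that induction by a change of variable. In the coordinate $y=1/x$, every map $x\mapsto cx(1-x)$ with $c\ge\frac32$ contracts the whole of $0<x\le\frac12$ by the factor $\frac23$. Long stays near the repeller $x=0$ therefore need no separate treatment. The remaining expansion is bounded by an explicit function of $\theta$ alone, and one counting estimate for the rotation controls its products.

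This proves the main theorem of \cite{OT1} with one exception: \emph{the upper bound in \eqref{Claimed} is false}. A steep piece of the attractor can return to the peaks before it has flattened, and it is then folded and stretched a second time. We prove that this happens for parameters arbitrarily close to $1$, and we prove a corrected upper bound. The gap in \cite{OT1} is at the end of the proof of Proposition~5.18 (we use the numbering of the arXiv version). There the derivative is multiplied by a factor $4^{7K_m}$, which is unbounded as $\beta\to1^-$ and is missing from the conclusion.

Several ingredients come from earlier work. The elementary bounds $\frac25$ and $\frac{24}{25}$ in Section~\ref{SecPrep}, the distortion estimate in Lemma~\ref{Ascent}, and the explanation of the exponent $\frac12$ by a parabola rising from the repeller are all in \cite{OT1}, which builds on \cite{Bje}. For Schr\"odinger cocycles, early returns to the critical region were identified as a source of exceptional parameters in \cite{OT2}, where they affect the lower bound. The substitution $y=1/x$ is the classical one for the logistic differential equation. Contraction on average, measured with a weight, was applied to random logistic maps in \cite{Ste}, and the integrability of $\log(4-c)$ appears as a hypothesis in \cite{AD}. Setting aside the worst term of a product along a rotation is a standard device (see for instance \cite{AJ}), as is obtaining smoothness of an invariant curve from the implicit function theorem (compare \cite{HL2}). No result of these papers is needed in our proofs.

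\section{Model and results}

Let $\T=\mathbb R/\mathbb Z$, and write $\|t\|$ for the distance from $t$ to $\mathbb Z$. Fix $\omega$ such that, for some $\kappa>0$ and $\tau\ge1$,
\begin{equation}\label{DC}
\|k\omega\|>\kappa|k|^{-\tau}\quad\text{for all }k\in\mathbb Z\setminus\{0\}.
\end{equation}
For $0\le\beta\le1$ we study the map
\[
\Phi_{\alpha,\beta}(\theta,x)=\bigl(\theta+\omega,\;c_{\alpha,\beta}(\theta)p(x)\bigr),\qquad p(x)=x(1-x),
\]
of $\T\times[0,1]$, where
\[
c_{\alpha,\beta}(\theta)=\frac32+\frac52\cdot\frac{\beta}{1+\lambda g(\theta)^2},\qquad
g(\theta)=\cos2\pi(\theta-\alpha/2)-\cos\pi\alpha .
\]
The constant $\lambda$ is large, and $\alpha$ belongs to
\[
\mathcal A_0=[\omega-\lambda^{-2/5}/2,\;\omega-2\lambda^{-2/3}].
\]
The upper Lyapunov exponent of an orbit $(\theta_n,x_n)$ is
\[
\overline\gamma(\theta_0,x_0)=\limsup_{n\to\infty}\frac1n\log\Bigl|\frac{\partial x_n}{\partial x_0}\Bigr|.
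\]

When $\beta=1$ we have $(\alpha,\frac12)\mapsto(\alpha+\omega,1)\mapsto(\alpha+2\omega,0)$. A collision therefore occurs if the attractor passes through $(\alpha,\frac12)$.

\begin{dfn}\label{Critical}
A value $\alpha\in\mathcal A_0$ is \emph{critical} if the $x$-coordinate of $\Phi_{\alpha,1}^n(\alpha-n\omega,\frac13)$ tends to $\frac12$ along some sequence $n\to\infty$.
\end{dfn}

The value $\alpha_c$ at which \cite{Bje} obtains an SNA is critical, and this is how it enters \cite{OT1} (see Section~3 and the proof of Lemma~5.9 there). We treat all critical values, and prove their existence independently.

\begin{mainthm}
If $\lambda$ is sufficiently large, then critical values exist, and for every critical $\alpha_c$ the maps $\Phi_{\alpha_c,\beta}$ have the following properties.
\begin{enumerate}[i)]
\item For $0\le\beta<1$ there is a $C^\infty$ function $\psi^\beta:\T\to(0,1)$ whose graph is invariant and attracts every point of $\T\times(0,1)$.
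\item For $0\le\beta<1$ we have $\overline\gamma\le\log\frac34<\frac12\log\frac35$ at every point of $\T\times(0,1)$.
\item As $\beta\to1^-$, the distance $\delta(\beta)=\min\psi^\beta$ to the repeller satisfies
\[
\delta(\beta)=\tfrac58\,c_{\alpha_c,1}(\alpha_c+\omega)\,(1-\beta)+O\bigl((1-\beta)^{3/2}\bigr).
\]
\item Put $\Gamma(\beta)=(1-\beta)^{1/2}\|\partial_\theta\psi^\beta\|_\infty$. There are constants $C_1,C_2,C_3>0$ such that
\[
C_1\le\Gamma(\beta)\le C_2|\log(1-\beta)|^{4\tau}
\]
for all $\beta$ close to $1$, and such that for every $K>0$
\[
\limsup_{S\to\infty}\frac1S\operatorname{Leb}\{L\in[0,S]:\Gamma(1-e^{-L})>K\}\le C_3K^{-1/(4\tau)}.
\]
\item There are $\sigma>0$ and a sequence $\beta_j\to1^-$ with $\Gamma(\beta_j)\ge|\log(1-\beta_j)|^{\sigma}$.
\end{enumerate}
\end{mainthm}

Parts i)--iii) and the lower bound in iv) contain the corresponding statements of \cite{OT1}. Part v) disproves the upper bound in \eqref{Claimed}, and the rest of iv) replaces it.

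Section~\ref{SecPrep} contains three elementary lemmas, and Section~\ref{SecContr} the contraction estimate. The theorem is proved in Section~\ref{SecProof}.

\section{Some preparatory lemmas}\label{SecPrep}

We first count close returns of the rotation. We then find a trapping region and bound the derivative on it in the coordinate $1/x$. Throughout, $\eps=1-\beta$ and $\theta_k=\theta+k\omega$ for $k\in\mathbb Z$, and we usually omit $\alpha$ and $\beta$ from the notation.

\begin{lemma}\label{Count}
For $t>0$ and $n\ge0$,
\begin{equation}\label{Returns}
\#\{1\le k\le n:\|k\omega\|\le t\}\le n(2t/\kappa)^{1/\tau}.
\end{equation}
If $r>0$ is small enough, then for all $n\ge0$
\begin{equation}\label{SmallProduct}
\prod_{\substack{1\le k\le n\\ \|k\omega\|\le2r}}\Bigl(\frac5{\|k\omega\|}\Bigr)^{20}\le\Bigl(\frac98\Bigr)^n.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{DC}, the integers $k$ with $\|k\omega\|\le t$ are at least $(\kappa/2t)^{1/\tau}$ apart. One of them is $0$, so \eqref{Returns} follows. Grouping the factors according to $2^{-j}r<\|k\omega\|\le2^{1-j}r$, we bound the logarithm of the product by
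\[
20n\sum_{j\ge0}(2^{2-j}r/\kappa)^{1/\tau}\log(5\cdot2^j/r).
\]
The sum tends to $0$ with $r$.
\end{proof}

Fix $r<\frac14$ such that \eqref{SmallProduct} holds and $\|k\omega\|>2r$ for $1\le k\le21$. Assume that $\lambda\ge2r^{-4}$, so that $|\alpha-\omega|\le r/2$ on $\mathcal A_0$. Set
\[
I=[\alpha-r,\alpha+r],\qquad D(\theta)=1-\frac{c(\theta)}4=\frac58\cdot\frac{\eps+\lambda g(\theta)^2}{1+\lambda g(\theta)^2}.
\]
The intervals $I-\omega$, $I$ and $I+\omega$ are disjoint.

\begin{lemma}\label{Peaks}
Outside $(I-\omega)\cup I$ we have $c\le\frac85$. On $I$ we have $D(\theta)\ge\max(\frac58\eps,\|\theta-\alpha\|^2)$.
\end{lemma}

\begin{proof}
Let $\theta\notin I-\omega$ and $t=\|\theta-\alpha\|$. Then $\|\theta\|\ge r/2$. Since $g(\theta)=-2\sin\pi\theta\,\sin\pi(\theta-\alpha)$, we get $|g|\ge4rt$ and $\lambda g^2\ge32t^2/r^2$. If $t>r$, this gives $c\le\frac32+\frac5{66}<\frac85$. If $t\le r$, it gives $D\ge\frac58\cdot\frac{2t^2}{1+2t^2}\ge t^2$. Finally, $D\ge\frac58\eps$ because $\eps\le1$.
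\end{proof}

Define a height $h$ and a weight $w\ge1$ by
\[
\bigl(h(\theta),w(\theta)\bigr)=
\begin{cases}
\bigl(\frac{24}{25},\;24^2\bigr), & \theta\in I,\\[2pt]
\bigl(1-D(\theta-\omega),\;D(\theta-\omega)^{-2}\bigr), & \theta\in I+\omega,\\[2pt]
\bigl(\frac25,\;1\bigr), & \text{otherwise},
\end{cases}
\]
and let $X=\{(\theta,x):0\le x\le h(\theta)\}$. This set contains $\T\times\{\frac13\}$. We have $h<1$ and $w<\infty$ except when $\beta=1$ and $\theta=\alpha+\omega$. In the coordinate $y=1/x$ the fibre maps are
\[
F_\theta(y)=\frac1{c(\theta)}\Bigl(y+1+\frac1{y-1}\Bigr),\qquad y>1.
\]

\begin{lemma}\label{Trap}
The set $X$ is forward invariant, and every orbit enters it within three steps. Moreover,
\[
|F_\theta'(y)|\le\tfrac23w(\theta)\quad\text{for all }y\ge1/h(\theta).
\]
\end{lemma}

\begin{proof}
If $\theta_0\notin(I-\omega)\cup I$, then $x_1\le c(\theta_0)/4\le\frac25$ for every $x_0$. One of any three consecutive angles is of this kind. If $\theta_0\in I-\omega$ and $x_0\le\frac25$, then $x_1\le4p(\frac25)=\frac{24}{25}$. If $\theta_0\in I$, then $x_1\le1-D(\theta_0)$. This proves the first sentence. The second follows from
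\[
F'_\theta(1/x)=\frac1{c(\theta)}\Bigl(1-\frac{x^2}{(1-x)^2}\Bigr),
\]
since $c\ge\frac32$ and $0\le x^2/(1-x)^2\le w(\theta)$ on $X$.
\end{proof}

\section{The contraction estimate}\label{SecContr}

Call $k$ a \emph{visit} if $\theta_k\in I$. We show that in any stretch of time, all visits but the closest one are harmless. In the past of a point of
\[
J=\{\theta\in I:\|\theta-\alpha\|\le\eps^{1/10}\},
\]
all visits are harmless, uniformly in $\beta$.

\begin{prop}\label{Products}
\begin{enumerate}[a)]
\item Let $\beta<1$, $\theta\in\T$ and $n\ge1$. Let $d$ be the least value of $D(\theta_k)$ over the visits $k\in[-1,n-1]$, with $d=1$ if there are none. Then
\[
\prod_{k=0}^{n-1}\tfrac23w(\theta_k)\le24^2d^{-2}\bigl(\tfrac34\bigr)^n.
\]
\item If $\beta\le1$ and $\theta\in J$, then $\prod_{k=1}^nw(\theta_{-k})\le(\frac98)^{n+1}$ for all $n\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
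A visit $k$ contributes $w(\theta_k)w(\theta_{k+1})=(24/D(\theta_k))^2$, and all other weights equal $1$. Suppose that $j\ne k$ are visits with
\[
\|\theta_j-\alpha\|\le\max(\|\theta_k-\alpha\|,\eps^{1/10}).
\]
By Lemma~\ref{Peaks}, $\|\theta_k-\alpha\|\le D(\theta_k)^{1/10}$ and $\eps^{1/10}\le2D(\theta_k)^{1/10}$. Hence
\[
\|(k-j)\omega\|\le\min\bigl(2r,\,3D(\theta_k)^{1/10}\bigr).
\]
Since $24^2\cdot3^{20}<5^{20}$, the visit $k$ contributes at most $(5/\|(k-j)\omega\|)^{20}$.

For b), take $j=0$ and apply \eqref{SmallProduct} to the visits in $[-n-1,-1]$. For a), let $j$ be the visit in $[-1,n-1]$ for which $\theta_j$ is closest to $\alpha$. It contributes at most $24^2d^{-2}$. By \eqref{SmallProduct}, the earlier and later visits contribute at most $(\frac98)^{j+1}$ and $(\frac98)^{n-1-j}$. Finally, $\frac23\cdot\frac98=\frac34$.
\end{proof}

\section{Proof of the main theorem}\label{SecProof}

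We treat in turn the attractor, its distance to the repeller, the bounds on its derivative, and the exceptional parameters. The constants implicit in $O$, $\lesssim$ and $\asymp$ may depend on $\omega$, $\lambda$ and $\alpha_c$, but not on $\beta$, $\theta$ or the number of iterates.

\subsection{Existence and smoothness of the attractor}

We obtain the attractor as the limit of the images of the circle $x=\frac13$. Define the graph transform $(\mathcal Tf)(\theta)=F_{\theta-\omega}(f(\theta-\omega))$, and put $Y_0=3$, $Y_{n+1}=\mathcal TY_n$. By Lemma~\ref{Trap}, $Y_n\ge1/h$ and
\begin{equation}\label{Cauchy}
|Y_{n+1}(\theta)-Y_n(\theta)|\le|Y_1(\theta_{-n})-3|\prod_{k=1}^n\tfrac23w(\theta_{-k}).
\end{equation}
Since $Y_1(\theta)=9/(2c(\theta-\omega))$, we have $|Y_1-3|\le2$ everywhere, and $|Y_1-3|\le\frac3{16}$ outside $I\cup(I+\omega)$.

\begin{prop}\label{Attractor}
Parts i) and ii) hold for every $\alpha\in\mathcal A_0$, and $\psi^\beta(\theta)$ is $C^\infty$ in $(\theta,\beta)$ for $\beta<1$.
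\end{prop}

\begin{proof}
Fix $\beta<1$. By Proposition~\ref{Products}\,a) and Lemma~\ref{Peaks},
\begin{equation}\label{Uniform}
\prod_{k=0}^{n-1}\tfrac23w(\theta_k)\lesssim\eps^{-2}\bigl(\tfrac34\bigr)^n.
\end{equation}
So $Y_n$ converges uniformly to a continuous fixed point $Y=Y^\beta$ of $\mathcal T$, with $Y\ge1/h>1$. Put $\psi=1/Y$. Its graph is invariant and lies in $X$.

An orbit starting in $\T\times(0,1)$ stays there, because $c<4$, and it enters $X$. Lemma~\ref{Trap} and \eqref{Uniform} then show that both
\[
|x_n-\psi(\theta_n)|\le|1/x_n-Y(\theta_n)|\qquad\text{and}\qquad
\Bigl|\frac{\partial x_n}{\partial x_0}\Bigr|=\frac{x_n^2}{x_0^2}\prod_{k=0}^{n-1}|F'_{\theta_k}(1/x_k)|
\]
are at most $(\frac34)^n$ times a constant depending on the orbit and on $\beta$. This gives attraction and part ii). As the rotation is minimal, it also shows that $Y$ is the only continuous fixed point of $\mathcal T$ with values in $(1,\infty)$.

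For smoothness, set $(\mathcal T_{t,\beta}f)(\theta)=F_{\theta+t-\omega}(f(\theta-\omega))$. This is a $C^\infty$ map of $(t,\beta,f)$, with $f$ in the open subset $\{f>1\}$ of the Banach algebra $C(\T)$. Let $P$ be its derivative in $f$ at $(0,\beta,Y)$. By \eqref{Uniform}, $P$ has spectral radius at most $\frac34$, so $\mathrm{Id}-P$ is invertible. The implicit function theorem gives fixed points $f_{t,\beta'}$ that depend smoothly on $(t,\beta')$ near $(0,\beta)$. By uniqueness, $f_{t,\beta'}(\cdot-t)=Y^{\beta'}$. Thus $Y^{\beta'}(\theta+t)=f_{t,\beta'}(\theta)$ is smooth in $(t,\beta')$.
\end{proof}

\subsection{The minimum distance to the repeller}

Over $J$ the same construction converges uniformly up to $\beta=1$, and so do the first derivatives. The linear law then follows by applying the map twice. Consider the compact set
\[
\Omega=\{(\alpha,\beta,\theta):\alpha\in\mathcal A_0,\ 0\le\beta\le1,\ \theta\in J\}.
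\]

\begin{lemma}\label{UpToOne}
For each $k\ge0$, the functions $Y_n(\theta_{-k})$ converge uniformly on $\Omega$. The functions $\psi$, $\partial_\theta\psi$ and $\partial_\beta\psi$ extend continuously to $\Omega$.
\end{lemma}

\begin{proof}
On $\Omega$ we have $h(\theta_{-j})<1$ for all $j\ge0$, so $Y_n(\theta_{-k})$ is finite and continuous there. By \eqref{Cauchy} and Proposition~\ref{Products}\,b),
\begin{equation}\label{CauchyJ}
|Y_{n+1}(\theta_{-k})-Y_n(\theta_{-k})|\le2\bigl(\tfrac98\bigr)^{k+1}\bigl(\tfrac34\bigr)^n.
\end{equation}
Hence the limit $Y(\theta_{-k})$ is continuous on $\Omega$, and $1<Y(\theta_{-k})\lesssim(\frac98)^k$.

Let $\beta<1$, and let $\partial$ be $\partial_\theta$ or $\partial_\beta$. Differentiating $Y=\mathcal TY$ and iterating gives
\[
\partial Y(\theta)=-\sum_{k\ge0}Y(\theta_{-k})\,\partial\log c(\theta_{-k-1})\prod_{j=1}^kF'_{\theta_{-j}}\bigl(Y(\theta_{-j})\bigr),
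\]
since the remainder tends to $0$ by \eqref{Uniform}. The $k$-th term is continuous on $\Omega$. By Proposition~\ref{Products}\,b) it is $O((\frac98)^k(\frac34)^k)=O((\frac{27}{32})^k)$, uniformly on $\Omega$. So the sum is continuous on $\Omega$, and so is $\partial\psi=-\partial Y/Y^2$.
\end{proof}

For $\beta=1$, write $\xi_k(\alpha)=1/Y(\alpha-k\omega)\in(0,1)$. The points $(\alpha-k\omega,\xi_k)$, $k\ge0$, form a backward orbit of $\Phi_{\alpha,1}$, and $\alpha$ is critical exactly when $\xi_0(\alpha)=\frac12$.

\begin{lemma}\label{Existence}
Critical values exist for all sufficiently large $\lambda$.
\end{lemma}

\begin{proof}
By the choice of $r$, the points $\alpha-k\omega$ with $1\le k\le20$ lie outside $I\cup(I+\omega)$. So $\xi_1\le\frac25$, and \eqref{Cauchy} and \eqref{CauchyJ} give
\[
1/\xi_1\le3+\tfrac3{16}\sum_{n=0}^{19}\bigl(\tfrac23\bigr)^n+2\bigl(\tfrac98\bigr)^2\sum_{n\ge20}\bigl(\tfrac34\bigr)^n<4.
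\]
Therefore $\frac3{16}c(\alpha-\omega)\le\xi_0\le\frac14c(\alpha-\omega)$. As $\lambda\to\infty$, the quantity
\[
\lambda g(\alpha-\omega)^2=4\lambda\sin^2\pi\omega\,\sin^2\pi(\alpha-\omega)
\]
tends to $\infty$ at the left endpoint of $\mathcal A_0$ and to $0$ at the right one. Thus $c(\alpha-\omega)$ tends to $\frac32$ and $4$ respectively, and the continuous function $\xi_0-\frac12$ changes sign on $\mathcal A_0$.
\end{proof}

From now on $\lambda$ is fixed, $\alpha=\alpha_c$ is critical, and $\eps>0$ is small. We write $x_k=\psi(\theta_k)$, and a prime on a function of $\theta$ means $\partial_\theta$. Lemma~\ref{UpToOne} shows that, for some constant $A$,
\begin{equation}\label{Half}
\psi(\alpha)=\tfrac12+O(\eps),\qquad\psi'=A+o(1)\ \text{ uniformly on $J$, as }\eps\to0.
\end{equation}
The gap $u(\theta)=1-x_1$ satisfies
\begin{equation}\label{Fold}
u(\theta)=D(\theta)+c(\theta)\bigl(x_0-\tfrac12\bigr)^2,\qquad x_2=c(\theta_1)\,x_1\,u(\theta).
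\end{equation}

\begin{prop}\label{Distance}
With $c_*=c_{\alpha,1}(\alpha+\omega)$, we have $\delta(\beta)=\frac58c_*\eps+O(\eps^{3/2})$.
\end{prop}

\begin{proof}
By \eqref{Half} and \eqref{Fold}, $u(\alpha)=\frac58\eps+O(\eps^2)$, so $\delta\le\psi(\alpha+2\omega)=\frac58c_*\eps+O(\eps^2)$.

Now choose $\theta$ with $x_2=\delta$. From $x_1\ge x_2\ge\frac32x_1(1-x_1)$ we get $x_1\ge\frac13$, and then $u(\theta)\le2\delta=O(\eps)$. In particular $x_1>\frac{24}{25}$, which forces $\theta\in I$ because the graph lies in $X$. By Lemma~\ref{Peaks}, $\|\theta-\alpha\|^2\le u(\theta)=O(\eps)$ and $u(\theta)\ge\frac58\eps$. Hence
\[
\delta=c(\theta_1)\,x_1\,u(\theta)\ge\bigl(c_*-O(\sqrt\eps)\bigr)\tfrac58\eps.\qedhere
\]
\end{proof}

\begin{remark}
Conversely, suppose that $\delta=O(\eps)$ for some $\alpha\in\mathcal A_0$. The second paragraph then gives points $\theta\in J$ with $\psi(\theta)\to\frac12$, so $\alpha$ is critical. Thus Definition~\ref{Critical} describes exactly the values in $\mathcal A_0$ for which the linear law holds.
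\end{remark}

\subsection{Bounds on the maximum derivative}

We follow the logarithmic derivative $v=\psi'/\psi$. It is bounded on $J$, reaches the order $\eps^{-1/2}$ two steps later, and keeps its size while the graph rises from the repeller. Writing $v_k=v(\theta_k)$, we have
\begin{equation}\label{Recursion}
v_{k+1}=q(x_k)v_k+(\log c)'(\theta_k),\qquad q(x)=\frac{1-2x}{1-x}.
\end{equation}
Put $Q(i,n)=\prod_{k=i}^{n-1}|q(x_k)|$ and $L=\log(1/\eps)$.

\begin{lemma}\label{Ascent}
Suppose that $x_k\le\frac1{10}$ for $i\le k<n$. Then $x_{k+1}\ge\frac43x_k$ for these $k$, and
\[
n-i\lesssim L,\qquad\tfrac12\le Q(i,n)\le\prod_{k=i}^{n-1}(1-x_k)\le1,\qquad|v_n|\ge\tfrac12|v_i|-O(L).
\]
Consequently,
\begin{equation}\label{Compare}
\tfrac1{20}\|v\|_\infty-O(L)\le\|\psi'\|_\infty\le\|v\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
We have $x_{k+1}/x_k\ge\frac32\cdot\frac9{10}>\frac43$ and $x_i\ge\delta\gtrsim\eps$. So $n-i\lesssim L$ and $\sum_{k=i}^{n-1}x_k\le\frac25$. The bounds on $Q$ follow from $1-\frac{10}9x_k\le q(x_k)\le1-x_k$, and the bound on $v_n$ then follows from \eqref{Recursion}. For the first inequality in \eqref{Compare}, start at a maximum of $|v|$ and stop as soon as $x_n>\frac1{10}$. The second holds because $\psi<1$.
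\end{proof}

\begin{lemma}\label{AfterPeak}
If $\theta\in J$, then $|v_0|,|v_1|\lesssim1$ and $|v_2|\lesssim x_2^{-1/2}$. If $\theta=\alpha+\sqrt\eps$, then $x_2\asymp\eps$ and $|v_2|\asymp\eps^{-1/2}$.
\end{lemma}

\begin{proof}
Lemma~\ref{UpToOne} bounds $v_0=-Y'/Y$. Since $x_0\le\frac{24}{25}$, \eqref{Recursion} bounds $v_1$. By \eqref{Fold}, $v_2=u'/u+O(1)$, where
\[
u'=D'+c'\bigl(x_0-\tfrac12\bigr)^2+2c\bigl(x_0-\tfrac12\bigr)\psi'.
\]
Here $|D'|\lesssim\|\theta-\alpha\|\le\sqrt u$ and $|x_0-\frac12|\le\sqrt u$. So $|v_2|\lesssim u^{-1/2}\le2x_2^{-1/2}$.

At $\theta=\alpha+\sqrt\eps$, \eqref{Half} gives $x_0-\frac12=(A+o(1))\sqrt\eps$. With $B=\frac58\lambda g'(\alpha)^2>0$, we obtain
\[
u=\bigl(\tfrac58+B+4A^2+o(1)\bigr)\eps,\qquad u'=\bigl(2B+8A^2+o(1)\bigr)\sqrt\eps.\qedhere
\]
\end{proof}

Together with \eqref{Compare}, this proves the lower bound $\Gamma\ge C_1$.

The upper bound depends on where the rotation is when the lowest part of the graph has finished rising. Let $\Lambda_n=\prod_{k=0}^{n-1}c_{\alpha,1}(\alpha+k\omega)$, and define the rising time $N=N(\beta)$ by
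\[
\Lambda_N\le1/\eps<\Lambda_{N+1}.
\]
Since $\frac32\le\Lambda_{n+1}/\Lambda_n\le4$, we have $N\asymp L$, and each value of $N$ corresponds to an interval of values of $L$ of length at most $\log4$.

\begin{prop}\label{Upper}
We have $\Gamma(\beta)\lesssim G(N)$, where $G(N)=\sup_{k\ge1}(\frac56)^{|k-N|}\|k\omega\|^{-4}\ge1$.
\end{prop}

\begin{proof}
Every point of $\T$ has the form $\theta_n$, with $n\ge0$, $\theta\in J$ and $\theta_1,\dots,\theta_n\notin J$. We show that $|v_n|\lesssim\eps^{-1/2}G(N)$. For $n\le2$ this follows from Lemma~\ref{AfterPeak}, because $x_2\gtrsim\eps$. For $n>2$, that lemma and \eqref{Recursion} give
\begin{equation}\label{Expansion}
|v_n|\lesssim x_2^{-1/2}Q(2,n)+\sum_{i=3}^nQ(i,n).
\end{equation}

For $2\le i\le n$, let $T_i$ be the first $k\ge i$ with $x_k>\frac1{10}$. By Lemma~\ref{Ascent}, $T_i\le i+O(L)$, and $Q(i,n)\le1$ if $T_i\ge n$. If $T_i<n$, we use the identity $q(x_k)=F'_{\theta_k}(1/x_k)\,x_{k+1}/x_k$, Proposition~\ref{Products}\,a) and Lemma~\ref{Peaks} to get
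\begin{equation}\label{QBound}
Q(i,n)\le Q(T_i,n)\le10\prod_{k=T_i}^{n-1}\tfrac23w(\theta_k)\lesssim\bigl(\tfrac34\bigr)^{n-T_i}\max_{T_i-1\le k<n}\|\theta_k-\alpha\|^{-4}.
\end{equation}
For $1\le k\le n$ we have $\|\theta_k-\alpha\|>\eps^{1/10}$. So the sum in \eqref{Expansion} is $O(L\eps^{-2/5})$, which is $O(\eps^{-1/2})$.

For the same $k$ we have $\|\theta_k-\alpha\|\ge\|\theta-\alpha\|$, and hence $\|\theta_k-\alpha\|\ge\frac12\|k\omega\|$. Put $T=T_2$. Whether or not $T<n$, it follows that
\begin{equation}\label{QMain}
Q(2,n)\lesssim\sup_{k\ge1}\bigl(\tfrac34\bigr)^{|k-T|}\|k\omega\|^{-4}.
\end{equation}

It remains to compare $T$ with $N$. We have $x_T=x_2\prod_{k=2}^{T-1}c(\theta_k)(1-x_k)$, where $T\lesssim L$ and $c(\theta_k)=c_{\alpha,1}(\alpha+k\omega)+O(\eps^{1/10})$. By Lemma~\ref{Ascent}, $1/x_2\asymp\Lambda_T$. Since $1/x_2\lesssim1/\eps\asymp\Lambda_N$, this gives $T\le N+O(1)$, and therefore
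\[
x_2^{-1/2}\lesssim\eps^{-1/2}\bigl(\tfrac23\bigr)^{|N-T|/2}.
\]
Multiplying by \eqref{QMain} completes the proof, as $\frac34$ and $(\frac23)^{1/2}$ are both less than $\frac56$.
\end{proof}

\begin{proof}[End of the proof of part iv)]
By \eqref{DC}, $G(N)\lesssim N^{4\tau}\asymp L^{4\tau}$, which is the upper bound. If $G(N)>K$, then there is $j\in\mathbb Z$ with $N+j\ge1$ and $\|(N+j)\omega\|<K^{-1/4}(\frac56)^{|j|/4}$. By \eqref{Returns}, the number of such $N$ in $[1,M]$ is at most
\[
\sum_{j\in\mathbb Z}(M+|j|)\Bigl(\tfrac2\kappa K^{-1/4}\bigl(\tfrac56\bigr)^{|j|/4}\Bigr)^{1/\tau}\lesssim MK^{-1/(4\tau)}.
\]
The density estimate now follows from Proposition~\ref{Upper} and the relation between $N$ and $L$.
\end{proof}

\subsection{Parameters with faster growth of the derivative}

We show that the point $(\alpha,\frac12)$ has a preimage close to the repeller. We then choose $\beta$ so that a steep part of the rising graph passes very near this preimage. That part is sent back towards the repeller, and its logarithmic derivative gains a large factor.

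\begin{lemma}\label{Preimage}
There are $m\ge1$ and $0<a<\frac1{10}$ such that $\Phi_{\alpha,1}^m(\alpha-m\omega,a)=(\alpha,\frac12)$.
\end{lemma}

\begin{proof}
Let $\beta=1$ and $a_0=\xi_0=\frac12$. Suppose that $0<a_k\le\xi_k$. The fibre map over $\alpha-(k+1)\omega$ sends the interval $(0,\min(\xi_{k+1},1-\xi_{k+1})]$ onto $(0,\xi_k]$, so $a_k$ has a preimage $a_{k+1}$ in that interval. This defines a backward orbit of $(\alpha,\frac12)$ with $0<a_k\le\frac12$.

It suffices to show that $z=\inf_ka_k$ is $0$. Since $p$ increases on $[0,\frac12]$, we have $z\ge\frac32p(z)$. If $z>0$, then $z\ge\frac13$, and so
\[
\tfrac12\ge a_k\ge\tfrac29\,c(\alpha-(k+1)\omega)\quad\text{for all }k\ge0.
\]
Thus $c\le\frac94$ on a dense subset of $\T$, which contradicts $c(\alpha)=4$.
\end{proof}

Let $R(\beta,\theta,x)$ be the $x$-coordinate of $\Phi_{\alpha,\beta}^{m+2}(\theta,x)$. This is a smooth function on $[0,1]\times\T\times[0,1]$. By Lemma~\ref{Preimage}, the non-constant polynomial $x\mapsto R(1,\alpha-m\omega,x)$ vanishes at $a$. Let $\mu$ be the order of this zero. The next proposition proves part v), with any $0<\sigma<1/\mu$.

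\begin{prop}\label{Faster}
Along a sequence $\beta\to1^-$ we have $\Gamma(\beta)\gtrsim L^{1/\mu}$.
\end{prop}

\begin{proof}
By Dirichlet's theorem there are arbitrarily large $n$ with $\|(n+m)\omega\|\le1/n$. Take such an $n$, so large that $b=a+n^{-1/\mu}<\frac1{10}$.

We first choose $\beta$. Follow the graph from $\theta=\alpha+\sqrt\eps$, and fix $\beta_0<1$ such that Lemmas~\ref{Ascent} and~\ref{AfterPeak} apply on $[\beta_0,1)$. The quantity $\max_{2\le k\le n}x_k$ is continuous in $\beta$. At $\beta_0$ it exceeds $\frac1{10}$ if $n$ is large, by Lemma~\ref{Ascent}. It is at most $4^nx_2$, which tends to $0$ as $\beta\to1^-$. So it equals $b$ for some $\beta\in(\beta_0,1)$.

For this $\beta$, Lemma~\ref{Ascent} gives $x_2<\dots<x_n=b$ and $(\frac43)^{n-2}x_2\le b\le4^{n-2}x_2$. Since $x_2\asymp\eps$, we get $L\asymp n$. In particular, $\eps$ is exponentially small in $n$. By the same two lemmas,
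\[
|\psi'(\theta_n)|\ge a\bigl(\tfrac12|v_2|-O(L)\bigr)\gtrsim\eps^{-1/2}.
\]

We now iterate $m+2$ more times. The pair $(\beta,\theta_n)$ is within $O(1/n)$ of $(1,\alpha-m\omega)$, and $(b-a)^\mu=1/n$. Hence, at the point $(\beta,\theta_n,b)$ and for large $n$,
\[
0<R\lesssim n^{-1},\qquad|\partial_xR|\gtrsim n^{-1+1/\mu},\qquad|\partial_\theta R|\lesssim1.
\]
Differentiating the identity $\psi(t+(m+2)\omega)=R(\beta,t,\psi(t))$ at $t=\theta_n$ gives
\[
|v_{n+m+2}|=\frac{|\partial_\theta R+\partial_xR\cdot\psi'(\theta_n)|}{R}\gtrsim n^{1/\mu}\eps^{-1/2},
\]
because the second term of the numerator is exponentially large in $n$. By \eqref{Compare}, $\Gamma(\beta)\gtrsim n^{1/\mu}\asymp L^{1/\mu}$.
\end{proof}

\end{document}
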